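# Critical Percolation Limits Spanning-Tree Estimates of Classification Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Friedman–Rafsky statistic gives estimates of bounds on the Bayes error from a single minimal spanning tree. Berisha, Wisler, Hero and Spanias asked how fast these estimates converge, and whether weighted ensembles could repair their slow convergence in high dimension. We prove that ensembles of such trees cannot remove the curse of dimensionality. In every sufficiently large dimension $d$, there are infinitely differentiable, nearly uniform class densities for which no weighted combination of tree estimates on subsamples has bias $O(n^{-\gamma})$ for any $\gamma>6/d$. This holds even if the weights are chosen with knowledge of the densities. The cause is the abundance of large clusters in critical percolation. We prove a similar barrier for the length of the tree. For Hölder densities of order $s\le1$, in contrast, a single tree has exact worst-case rate $n^{-s/(s+d)}$, and no estimator improves on it by more than a logarithmic factor.

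## I. Introduction

Divergence measures are often used to assess a classification problem before any classifier is trained. Let two classes have densities $f_0,f_1$ and prior probabilities $p$ and $q=1-p$. The smallest achievable probability of error is

$$\epsilon^{\rm Bayes}=\int\min(pf_0,qf_1)\,dx .$$

Berisha, Wisler, Hero and Spanias [1] showed that

$$\tfrac12-\tfrac12\sqrt{1-2U}\le\epsilon^{\rm Bayes}\le U,\qquad U=2pq\int\frac{f_0f_1}{pf_0+qf_1}\,dx. \tag{1}$$

Their divergence, now called the Henze–Penrose divergence, is $D_p=1-U/(2pq)$. It can be estimated without tuning and without density estimates: in the Euclidean minimal spanning tree (MST) of the pooled sample, the fraction of edges joining different classes converges to $U$ [2], [3].

Two problems were left open in the conclusion of [1]. The first was to find how convergence depends on sample size and dimension. The second was to understand the bias well enough to cancel it with a weighted ensemble. For kernel and nearest neighbor estimators, ensembles turn a rate $n^{-c/d}$ into the parametric rate $n^{-1/2}$.

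In this paper we address both problems. We show that: (1) for Hölder densities of order at most one, the tree estimator is minimax optimal up to a logarithmic factor; (2) for smooth densities in high dimension, no ensemble over subsample sizes guarantees an exponent better than $6/d$, and the bias need not have an asymptotic expansion beyond that order; (3) the MST estimator of Rényi entropy meets the same obstruction at exponent $8/d$. The second statement is our main result.

### A. Related work

The relevant literature concerns rates for graph estimators, ensemble methods, and the relation between the MST and percolation.

Sekeh, Noshad, Moon and Hero [4] proved that the tree estimator has variance $O(1/n)$. Under a Hölder condition of order $s\le 1$ they bounded its bias by $O(n^{-s^2/(d(s+1))})$. We improve the exponent to $s/(s+d)$ and give lower bounds. This exponent is known from entropy estimation [5], [6]. Our minimax lower bound uses the moment-matching method of [6], [7].

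The ensemble method of Sricharan, Wei and Hero [8] assumes a bias expansion with remainder $O(n^{-1/2})$ and chooses weights that cancel its terms. It has been carried out for kernel and nearest neighbor estimators of divergences [9], [10], for nearest neighbor error rates [11], and for a nearest neighbor version of the Friedman–Rafsky statistic [12]. We show that the required expansion fails for the MST.

Percolation has been used to bound the range of dependence of the MST from above, leading to central limit theorems [13], [14]. Our argument needs a bound from below. Read [15] argued heuristically that percolation exponents govern finite-size corrections to the MST cost. On the complete graph, the critical window contributes a term of order $n^{-4/3}$ [16]. Our exponent $6$ comes from the phenomenon, established on lattices by Aizenman [17] under mean-field hypotheses, that a critical box of side $L$ contains about $L^{d-6}$ large clusters. We derive the continuum estimate we need from the infrared bound of Heydenreich, van der Hofstad, Last and Matzke [18].

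Section II defines the estimator and its ensembles. Section III treats rough densities, and Section IV gives the main theorem. Section V concerns the length of the tree, and Section VI concludes. The proofs are in the appendices.

## II. The Tree Estimator and Its Ensembles

Fix $d\ge2$ and $p\in(0,1)$. Write $Q_R=[-R,R]^d$. All densities are defined on $Q=Q_{1/2}$, and *smooth* means infinitely differentiable on $Q$. Set

$$h=pf_0+qf_1,\qquad \eta=qf_1/h,\qquad\text{so that}\qquad U=2\int h\,\eta(1-\eta).$$

For real $n>0$, draw $N_0=\lceil pn\rceil$ points from $f_0$ and $N_1=\lceil qn\rceil$ points from $f_1$, independently. Let $\mathcal C$ be the number of MST edges joining the two samples. The estimator of [1] is $\hat U_n=\mathcal C/(N_0+N_1)$.

The tree has no bandwidth, so we index ensembles by sample size. An *ensemble* $W$ is a finite list of fractions $l_j\in(0,1]$ and real weights $w_j$ with $\sum_jw_j=1$. Its estimate is $\sum_jw_j\hat U_{l_jn}$, where each term is computed on a random subsample or averaged over many. Its bias is

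$$B_n(W)=\sum_jw_j\,\mathbf E\hat U_{l_jn}-U .$$

This includes Richardson extrapolation and the generalized jackknife with fixed fractions.

We call $W$ *$K$-bounded* if $\sum_j|w_j|\le K$ and all $l_j\ge1/K$. An ensemble acts on functions by $WF(t)=\sum_jw_jF(l_jt)$. These operators commute, and their compositions are again ensembles.

### A. Properties of the tree

Let $T(X)$ be the MST of a finite set $X$ with distinct interpoint distances. Let $G_r(X)$ join all pairs at distance less than $r$. We use three standard facts.

**(T1)** A pair $xy$ belongs to $T(X)$ if and only if $x$ and $y$ lie in different components of $G_{|x-y|}(X)$. In particular, the open ball with diameter $xy$ is then empty. Also, adding points never creates an edge between old points.

**(T2)** Degrees are at most a constant $\Delta_d$. By (T1), adding one point therefore creates at most $\Delta_d$ edges and deletes at most $\Delta_d$ edges.

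**(T3)** If $X\subset Q$, the $k$th longest edge has length at most $Ck^{-1/d}$. Indeed, $k$ edges of length at least $r$ force $k+1$ points at mutual distances at least $r$. Hence any $N$ edges satisfy $\sum|x-y|^s\le CN^{1-s/d}$ for $0<s\le1$.

By (T2) and the Efron–Stein inequality, $\operatorname{Var}\hat U_n\le C/n$.

It is convenient to replace the samples by independent Poisson processes of intensities $tpf_0$ and $tqf_1$. Their union $P$ has intensity $th$, and its labels are conditionally independent with probabilities $\eta$. The bias of $\mathcal C/t$ is then

$$b(t)=\frac1t\,\mathbf E\sum_{xy\in T(P)}\big[\eta(x)+\eta(y)-2\eta(x)\eta(y)\big]-U. \tag{2}$$

We have $|b|\le1$. Coupling and (T2) show that $b$ is jointly continuous in $t$ and in the densities, for the $L^1$ distance. They also give, uniformly over densities,

$$\mathbf E\hat U_n-U=b(t)+O(n^{-1/2})\qquad\text{if }|t-n|\le1. \tag{3}$$

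## III. Optimality for Rough Densities

For $0<s\le1$, let $\mathcal H(s,A)$ be the set of pairs of densities satisfying $|f_i(x)-f_i(y)|\le A|x-y|^s$. The densities may vanish. Let $\mathcal R(\hat U)$ be the largest root mean squared error of an estimator $\hat U$ over this class. The following theorem is proved in Appendix A.

**Theorem 1.** *Let $d\ge2$, $0<s\le1$ and $A\ge10$. There are constants $c,C>0$ such that, for all large $n$,*

$$c\,n^{-s/(s+d)}\le\mathcal R(\hat U_n)\le C\,n^{-s/(s+d)} .$$

*Every estimator $\hat U$ based on the same samples satisfies*

$$\mathcal R(\hat U)\ge c\,n^{-s/(s+d)}(\log n)^{-5/2}.$$

Thus the tree is nearly optimal without knowing $s$, $A$ or the supports. If $h$ is bounded below, the proof gives the faster rate $O(n^{-s/d})$. In particular, smooth positive densities give $O(n^{-1/d})$.

## IV. A Barrier for Ensembles of Trees

For smooth positive densities, $U$ can be estimated at rate $n^{-1/2}$ in every dimension [10]. We now show that ensembles of trees fall far short of this rate.

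Let $d_0=\max(18,d^*)$, where $d^*$ is the absolute constant above which [18] proves the infrared bound for the Boolean model. The next theorem is proved in Appendix C, using the lemmas of Appendix B.

**Theorem 2.** *Let $d\ge d_0$ and $p\in(0,1)$.*

*(a) Every $C^\infty$ neighborhood of the uniform pair contains smooth positive densities $f_0,f_1$ such that, for every ensemble $W$ and every $\gamma>6/d$,*

$$\limsup_{n\to\infty}\,n^{\gamma}\,|B_n(W)|=\infty .$$

*(b) For every integer $K\ge1$ and every $\gamma>6/d$, infinitely many $n$ have the following property. For each $K$-bounded ensemble $W$, with any number of members, there are smooth densities with values in $[\frac12,2]$ such that*

$$|B_n(W)|>K\big(\|f_0\|_{C^K}+\|f_1\|_{C^K}\big)^K\,n^{-\gamma}.$$

In (a), one pair defeats all ensembles, so the weights may depend on the densities. In (b), the weights, the fractions and the number of members may change with $n$. This covers the sample-size-dependent weights recommended in [8]. Together with the remark after Theorem 1, part (a) places the best exponent that ensembles can guarantee between $1/d$ and $6/d$.

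**Corollary.** *For the pair in Theorem 2(a), there is no finite expansion*

$$\mathbf E\hat U_n=U+\sum_ic_i\,n^{-\theta_i}(\log n)^{k_i}+O(n^{-\gamma})$$

*with $\gamma>6/d$, whatever the exponents $\theta_i>0$ and the integers $k_i\ge0$.*

Indeed, the ensemble $F\mapsto\big(F(t)-2^{-\theta}F(t/2)\big)/(1-2^{-\theta})$, applied $k+1$ times, annihilates $t^{-\theta}(\log t)^k$. By (3), a composition of such ensembles would have bias $O(n^{-\min(\gamma,1/2)})$.

### A. The role of percolation

Suppose that $h$ is constant on a small cube. As the connection radius grows, the whole cube becomes critical at the same time. Many large clusters coexist, and the tree must join them. Raising the density slightly on a surrounding shell joins these clusters there instead. This deletes tree edges at the center, a macroscopic distance away. In an averaged sense, at least about $n^{1-6/d}$ edges are lost.

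Now raise the density by an arbitrarily small amount $a>0$ on an intermediate shell. Every radius is then subcritical on one shell or supercritical on another, and the distant influence eventually disappears. The bias therefore contains a term that persists until some sample size and then vanishes, and that sample size tends to infinity as $a\to0$. Lemma 3 shows that weighted averages cannot cancel such terms.

## V. A Barrier for the Length of the Tree

Let $\hat V_n$ be the total length of the MST of $\lceil n\rceil$ points from a density $f$, divided by $\lceil n\rceil^{1-1/d}$. It converges to $V(f)=\beta_d\int f^{1-1/d}$, where $\beta_d$ depends only on $d$ [19]. This limit underlies the MST estimator of Rényi entropy [20]. The following result is proved in Appendix D.

**Theorem 3.** *Let $d\ge d_0$. Every $C^\infty$ neighborhood of the uniform density contains a smooth positive density $f$ such that, for every ensemble and every $\gamma>8/d$,*

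$$\limsup_{n\to\infty}\,n^\gamma\,\Big|\sum_jw_j\,\mathbf E\hat V_{l_jn}-V(f)\Big|=\infty .$$

As in the corollary, the mean length for this density has no expansion in powers and logarithms beyond relative order $n^{-8/d}$.

## VI. Conclusion

The spanning-tree estimate of the bounds (1) is nearly optimal for rough densities. For smooth densities in high dimension, ensembles over sample size cannot make it parametric. The parametric guarantees for kernel and nearest neighbor ensembles therefore do not transfer to the MST.

Several questions remain. The constant $d_0$ is not explicit, although the proof of Theorem 2 works in any dimension $d\ge13$ where the infrared bound holds. Our lower bounds hold along subsequences, and we do not know whether the exponents $6/d$ and $8/d$ can be attained. The examples in Theorems 2(a) and 3 have a pooled density that is flat to infinite order at one point. The form of the bias for analytic densities is open.

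## Appendix A: Proof of Theorem 1

**Upper bound.** Root the tree and assign each edge to its child endpoint. Since $tU=\mathbf E\sum_{x\in P}2\eta(x)(1-\eta(x))$, equation (2) gives

$$t|b(t)|\le\tfrac12+\mathbf E\sum_{xy\in T(P)}|\eta(x)-\eta(y)| .$$

The Hölder condition implies

$$|\eta(x)-\eta(y)|\le\min\Big(1,\ \frac{2A|x-y|^s}{\max(h(x),h(y))}\Big).$$

The edges with $\max(h(x),h(y))<u$ form a forest on the points where $h<u$. Their expected number is therefore at most $tu$.

Put $u_0=t^{-s/(s+d)}$. Edges whose maximum is below $u_0$ contribute at most $tu_0$. By (T3) and Jensen's inequality, those whose maximum lies in $[u,2u)$ contribute at most $Ct(tu)^{-s/d}$. Summing over $u=2^ju_0$, $j\ge0$, gives $|b(t)|\le Cu_0$. The upper bound follows from (3) and the variance bound.

**A family of densities.** Tile $Q\cap\{x_1\le0\}$ by $M=\varepsilon^{-d}/2$ cells of side $\varepsilon$, where $1/\varepsilon$ is even. Let $\phi_i(x)$ be $\varepsilon^{s-1}$ times the distance from $x$ to the complement of cell $i$. Its integral is $m=c_d\varepsilon^{s+d}$. Choose $\varepsilon\asymp n^{-1/(s+d)}$ with $nm\le\frac12$, so that $Mm\asymp n^{-s/(s+d)}$.

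For $\lambda_i\in[0,1]$, the function $\sum\lambda_i\phi_i$ has Hölder constant at most $1$. The density $f_*=8\max(x_1,0)$ has Hölder constant at most $8$.

**Lower bound for the tree.** Fix $h=\frac12\sum\phi_i+(1-Mm/2)f_*$ and $\kappa=\min(p,q)$. Let $\xi\in\{\pm1\}^M$ be uniform among vectors with sum zero. We compare $\eta\equiv q$ with the function equal to $q+\kappa\xi_i$ on cell $i$ and to $q$ elsewhere. Both give pairs in $\mathcal H(s,A)$.

The change lowers $U$ by $\kappa^2Mm$. Since $\mathbf E\xi_i=0$ and $\mathbf E\xi_i\xi_j<0$ for $i\ne j$, only edges within one cell can lower the $\xi$-average of the sum in (2). Each lowers it by $2\kappa^2$. At $t=n$ the expected number of such edges is at most $M(nm/2)^2/2$. Hence the average bias increases by at least $\kappa^2Mm(1-nm/4)$. One of these pairs has $|b(n)|\ge cMm$, and (3) applies.

**Lower bound for all estimators.** Let $k=\lceil\log n\rceil$. Give $j\in\{-k,\dots,k\}$ the law $4^{-k}\binom{2k}{k+j}$. Define two priors for $\lambda=j^2/k^2$ by conditioning on the parity of $j$. A finite difference of order $2k$ annihilates polynomials of lower degree, so the priors share their first $k-1$ moments. Call their common mean $\bar\lambda$.

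The partial fraction identity

$$\sum_{j=-k}^k\frac{(-1)^j}{1+j^2}\binom{2k}{k+j}=\frac{(2k)!}{\prod_{j=1}^k(1+j^2)}$$

shows that their expectations of $1/(1+j^2)$ differ by at least $ck^{-1/2}$.

Put $\lambda'=p/(qk^2)$, draw the $\lambda_i=j_i^2/k^2$ independently from either prior, and set

$$g=\sum\lambda_i\phi_i+(1-Mm\bar\lambda)f_*,\qquad f_0=\frac g{\int g},\qquad f_1=\lambda'\sum\phi_i+(1-Mm\lambda')f_* .$$

For large $n$ this pair lies in $\mathcal H(s,10)$, and $\int g=1+O_P(m\sqrt M)$. The integral defining $U$ is Lipschitz in $L^1$, so

$$U=\text{const}-\frac{2pm}{k^2}\sum_i\frac1{1+j_i^2}+O_P(m\sqrt M).$$

Under the two priors, $U$ therefore concentrates around values that differ by at least $cMmk^{-5/2}$.

A Poisson process of intensity $2ng$ supplies $N_0$ independent points from $f_0$ with probability tending to one. Its law depends on the prior only through the $M$ cell counts, which are mixed Poisson with means at most $1$. Expand the Poisson probabilities as power series and use the matching moments. The two laws are within total variation distance $M\sum_{i\ge k}2^i/i!$, which tends to zero. An estimator with error below a small multiple of $Mmk^{-5/2}$ would distinguish them. ∎

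## Appendix B: Three Lemmas

Diameters are measured in the maximum norm. Let $\Pi$ be a Poisson process of unit intensity on $\mathbb R^d$, and let $r_c\in(0,\infty)$ be the percolation threshold of $G_r(\Pi)$. Let $\mathcal K_r$ be the component of $0$ in $G_r(\Pi\cup\{0\})$. Let $\tau_r(x)$ be the probability that $0$ and $x$ are connected in $G_r(\Pi\cup\{0,x\})$, and put

$$\chi(r)=\mathbf E|\mathcal K_r|=1+\int\tau_r .$$

Besides the Mecke formula and the Harris–FKG and BK inequalities, we use the following known results.

**(P1)** If $r<r_c$, then $\mathbf P(\operatorname{diam}\mathcal K_r\ge L)\le Ce^{-cL}$ [21, Ch. 10].

**(P2)** If $\rho>r_c$, then with probability at least $1-Ce^{-c\sqrt D}$, the graph $G_\rho(\Pi\cap[0,D]^d)$ has a component of diameter at least $D/2$, and all its other components have diameter less than $\sqrt D/4$. See [22] and [21, Prop. 10.13].

**(P3)** If $d\ge d^*$, then uniformly for $r_c/2\le r<r_c$,

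$$|\hat\tau_r(k)|\le C(1+|k|^{-2}),\qquad \frac c{r_c-r}\le\chi(r)<\infty ,$$

where $\hat\tau_r$ is the Fourier transform. This is [18, Thms. 1.2 and 1.3] after rescaling.

### 1) Crossings of shells

For an integer $i\ge1$, let $H_i=\{i\le|x|_\infty\le i+1\}$. A connected set of points in $H_i$ *spans* if it meets both $\{|x|_\infty\le i+0.1\}$ and $\{|x|_\infty\ge i+0.9\}$. If $r\le0.1$, any path with steps shorter than $r$ from $Q_i$ to the complement of $Q_{i+1}$ contains a spanning subpath.

A quantity is *negligible* if it decays faster than every power of the large parameter.

**Lemma 1.** *Fix $i$, and let $P$ be a Poisson process of intensity $t$ on $H_i$.*

*(a) If $\rho<r_c$, the probability that $G_r(P)$ has a spanning component is negligible, uniformly in $r\le\rho t^{-1/d}$.*

*(b) If $\rho>r_c$, the probability that it has at least two is negligible, uniformly in $r\ge\rho t^{-1/d}$.*

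*Proof.* Dilate by $L=t^{1/d}$, so that the intensity is one. Part (a) follows from (P1), monotonicity in $r$ and the Mecke formula. The event in (b) is not monotone, so uniformity needs an argument. We use a slab exploration in the spirit of [23].

*Step 1: corners.* We claim that a point added at a corner of a cube of large side $\ell$ lies, with probability at least $c>0$, in a $\rho$-connected subset of the cube of diameter at least $\ell/4$.

Choose $k_0$ so that, with probability at least $\frac12$, the event in (P2) holds in all the cubes $[0,2^k]^d$, $k\ge k_0$. Their large components are then nested. Thus, for each $k\ge k_0$, some point of $[0,2^{k_0}]^d$ lies in a $\rho$-connected subset of $[0,2^k]^d$ of diameter at least $2^{k-1}$. This last event is increasing. So is the event that all cells of a sufficiently fine fixed grid in $[0,2^{k_0}]^d$ are occupied. The Harris–FKG inequality proves the claim.

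*Step 2: cubes.* Let $\Lambda$ be a cube of side $D$, put $\ell=\sqrt D$, and let $\rho\le r\le\ell$. We claim that, outside an event of uniformly negligible probability, $G_r(\Pi\cap\Lambda)$ has exactly one component of diameter at least $D/8$. By (P2), it suffices to show that each such component contains a $\rho$-connected set of diameter at least $\ell/4$.

By the Mecke formula, at the cost of a factor $dD^d$, we may fix a coordinate in which the component has extent at least $D/8$, say the first, and fix its leftmost point $u$. Reveal the points of $\Lambda$ to the right of $u$ in order of their first coordinate. Put $s_0=u_1$. Let $s_{j+1}$ be the first $s>s_j+\ell$ at which the revealed component of $u$ contains a point $v_{j+1}$ with first coordinate $s$.

If the final component extends beyond $s_j+\ell$, then $s_{j+1}\le s_j+\ell+r$. To see this, follow a path from $u$ until it first passes that level. So a component of extent $D/8$ produces at least $\lfloor\sqrt D/20\rfloor$ of these stopping times with $s_j+\ell<u_1+D/8$.

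At each of them, $v_j$ is a corner of a cube of side $\ell$ in the unrevealed slab $\Lambda\cap\{s_j\le x_1\le s_j+\ell\}$. By the strong Markov property and Step 1, this cube supplies the required set with conditional probability at least $c$. The outcome is known by time $s_{j+1}$. All trials therefore fail with probability at most $(1-c)^{\lfloor\sqrt D/20\rfloor}$.

*Step 3: the shell.* Put $D=2L/5$. If $r>\sqrt D$, tile $LH_i$ by cells whose side is a small multiple of $\sqrt D$. Outside a negligible event all cells are occupied, and the graph is connected.

Otherwise, cover the connected surface $|x|_\infty=(i+\frac12)L$ by a bounded number of open maximum-norm balls of radius $L/40$, centered at points $z$ of the surface. Apply Step 2 to the cubes $\Lambda_z=z+Q_{L/5}\subset LH_i$. When two balls meet, the corresponding cubes share a cube of side $D/2$. By (P2) in that cube, their large components meet. Hence all these large components are connected to each other.

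A spanning component comes within $L/40+r$ of some $z$ and then leaves $\Lambda_z$. It thus contains a path in $\Lambda_z$ of diameter at least $L/5-L/40-2r\ge D/8$, and so it contains the large component of $\Lambda_z$. ∎

### 2) Many large clusters

For $r<r_c$ and $B\subset[0,\infty)$, let

$$\nu_r(B)=\mathbf E\big[\,|\mathcal K_r|^{-1}\,\mathbf 1\{\operatorname{diam}\mathcal K_r\in B\}\big].$$

This is the number of components per unit volume with diameter in $B$.

An ordered pair $(x,y)$ in $\Pi$ is a *bridge* if $x$ and $y$ lie in different components of $G_{|x-y|}(\Pi)$. Its *size* is the smaller of the diameters of these two components. Let $\mu(B)$ be the expected number of bridges with $x\in[0,1]^d$ and size in $B\subset[0,\infty)$. Bridges of infinite size are not counted.

**Lemma 2.** *Let $d\ge d_0$. There is $c>0$ such that, for $r<r_c$ close to $r_c$ and $L=c\sqrt{\chi(r)}$,*

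$$\mu([L,\infty))\ \ge\ \nu_r([L,\infty))\ \ge\ \tfrac18\,\chi(r)^{-3}.$$

*Consequently $\int_{m\ge m_0}m^k\,\mu(dm)=\infty$ for all $k>6$ and all $m_0$.*

*Proof.* Write $\mathcal K=\mathcal K_r$ and $\chi=\chi(r)$. For $L\ge1$, Parseval's identity and (P3) give

$$\mathbf E|\mathcal K\cap Q_L|\le1+C\int\tau_r(x)e^{-|x|^2/2L^2}dx\le1+C'L^d\int(1+|k|^{-2})e^{-L^2|k|^2/2}dk\le C_1L^2 .$$

Take $L^2=\chi/(2C_1)$ and let $F=\{\operatorname{diam}\mathcal K\ge L\}$. Then $\mathbf E[|\mathcal K|\mathbf 1_F]\ge\mathbf E|\mathcal K\setminus Q_L|\ge\chi/2$.

We also have the tree-graph bound $\mathbf E|\mathcal K|^2\le\chi^3$ of [24]. Indeed, if $x,y\in\mathcal K$, then some $z\in\mathcal K$ is joined to $0$, $x$ and $y$ by three possibly trivial paths that meet only at $z$. By the Mecke formula and the BK inequality [18, Sec. 2], each nontrivial path contributes a factor at most $\int\tau_r=\chi-1$. Summing over which paths are trivial gives $\chi^3$.

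Hölder's inequality now yields

$$\chi/2\le\mathbf E\big[|\mathcal K|^{-1}\mathbf 1_F\big]^{1/3}\,\mathbf E\big[|\mathcal K|^2\big]^{2/3}\le\nu_r([L,\infty))^{1/3}\chi^2 .$$

This is the second inequality.

For the first, let $\Lambda$ be a cube of side $D$. Insert the edges of $T(\Pi\cap\Lambda)$ in order of length, and call a component large if its diameter is at least $L$. If $N$ is the number of large components at radius $r$, then $\liminf_{D\to\infty}D^{-d}\mathbf EN\ge\nu_r([L,\infty))$.

At a fixed radius $R>r$ there are at most $C(D/R)^d$ components in total. The number of large components drops only when an edge joins two of them, and then by one. So at least $N-C(D/R)^d$ edges shorter than $R$ join two large components. We discard two kinds of these edges.

- Fix an integer $S$, and discard edges joining two components of at least $S$ points each. By induction, a component of $j\ge S$ points is formed using at most $j/S-1$ such edges. Their total number is at most $|\Pi\cap\Lambda|/S$.
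- Discard edges with an endpoint within $(S+2)R$ of $\partial\Lambda$. By (T2), their expected number is $O(D^{d-1})$.

For each remaining edge $xy$, one of the two components has fewer than $S$ points and stays at distance more than $R$ from $\partial\Lambda$. It is therefore a component of $G_{|x-y|}(\Pi)$ as well. Thus $(x,y)$ is a bridge of finite size at least $L$. Take expectations, divide by $D^d$, and let $D\to\infty$ and then $R,S\to\infty$. This proves the first inequality.

The final assertion follows because $L^k\chi^{-3}\to\infty$ as $r\uparrow r_c$. ∎

### 3) Terms that no ensemble cancels

Let $0<\gamma_0<1$. Measurable functions $J_a:(0,\infty)\to[0,\infty)$, $0\le a\le1$, form a *crossover family of order $\gamma_0$* if:

- **(C1)** they are uniformly bounded, and $J_a(t)\to J_0(t)$ for each $t$ as $a\to0$;
- **(C2)** for each fixed $a>0$, $J_a(t)=O(1/t)$;
- **(C3)** $\int_1^\infty J_0(t)\,t^{z-1}dt=\infty$ for all $z\in(\gamma_0,1)$.

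**Lemma 3.** *Let $J_a$ be such a family, and let $\gamma>\gamma_0$ and $K\ge1$. For all small $a>0$ there is an integer $n=n_a$, with $n_a\to\infty$ as $a\to0$, such that no $K$-bounded ensemble satisfies*

$$|WJ_a(t)|\le K(n/t)^K\,n^{-\gamma}\qquad\text{for all }t\in[1,n/K]. \tag{4}$$

*Proof.* Fix $\gamma_0<z_0<\bar z<\min(\gamma,1)$, and fix $\theta>0$ with $4\theta K<\min(\gamma,1)-\bar z$. By (C2),

$$\Phi(z)=\int_1^\infty J_a(t)\,t^{z-1}dt$$

is finite for $z<1$. By (C1), (C3) and Fatou's lemma, $\Phi(z_0)\to\infty$ as $a\to0$.

Let $\pi_z$ be the probability measure on $[1,\infty)$ with density $J_a(t)t^{z-1}/\Phi(z)$. The function $S(z)=(\log\Phi)'(z)$ is the mean of $\log t$ under $\pi_z$, and it is nondecreasing. Since the $J_a$ are uniformly bounded, $S(z_0)\to\infty$ as $a\to0$.

We first find values of $z$ at which $\pi_z$ is concentrated, by the argument of Borel's growth lemma. Set $z_{i+1}=z_i+3S(z_i)^{-1/2}$, and stop at the first $i$ with $S(z_{i+1})\le(1+\theta)S(z_i)$. Until then the steps decrease geometrically, so for small $a$ all these points lie below $\bar z$. The process stops because $S(\bar z)<\infty$.

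At the stopping index put $S=S(z_i)$, $u=S^{-1/2}$ and $I=[z_i+u,z_i+2u]$. For $z\in I$,

$$\Phi(z+u)\le e^{u(1+\theta)S}\Phi(z),\qquad\Phi(z-u)\le e^{-uS}\Phi(z).$$

Markov's inequality gives

$$\pi_z\big\{(1-\theta)S\le\log t\le(1+2\theta)S\big\}\ge1-2e^{-\theta\sqrt S}. \tag{5}$$

Take $n=\lceil e^{(1+3\theta)S}\rceil$ and $t_-=e^{(1-\theta)S}$. Suppose $W$ satisfies (4), and define $\Omega(z)=\sum_jw_jl_j^{-z}$. For large $S$, each interval $[l_jt_-,\,l_jn/K]$ lies in $[1,\infty)$ and contains the range in (5). A change of variables gives, for $z\in I$,

$$\int_{t_-}^{n/K}WJ_a(t)\,t^{z-1}dt=\Phi(z)\Big(\Omega(z)+O\big(e^{-\theta\sqrt S}\big)\Big).$$

By (4), the left side is $O(e^{4\theta KS}n^{\bar z-\gamma})=O(e^{-cS})$. Since $\Phi(z)\ge1$, we obtain $|\Omega|\le Ce^{-\theta\sqrt S}$ on $I$. The constants do not depend on $a$ or $W$.

On the other hand, $\Omega(0)=1$, and $|\Omega^{(N)}|\le K^2(\log K)^N$ on $[0,1]$. Fix $N\ge2$ with $K^2(\log K)^N/N!\le\frac12$. Lagrange interpolation at $N$ equally spaced points of $I$, evaluated at $0$, gives

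$$1\le C_N\,S^{N/2}e^{-\theta\sqrt S}+\tfrac12 .$$

This is false for large $S$. ∎

## Appendix C: Proof of Theorem 2

### 1) Screening

**Lemma 4.** *Let $i\ge3$ and $\varepsilon>0$. Let $P$ be a Poisson process on $Q_{i+3}$ with bounded intensity, equal to $t$ on $Q_2\cup H_i$ and to $(1+\varepsilon)t$ on $H_{i+2}$. There is a random set of exceptional pairs, of expected cardinality at most $C(d,i,\varepsilon)$, with the following property. For every finite $X$ with $X\cap Q_{i+3}=P$, the trees $T(X)$ and $T(P)$ have the same nonexceptional edges inside $Q_1$.*

*Proof.* By (T1), we need only consider pairs $xy\in T(P)\setminus T(X)$ inside $Q_1$. Put $r=|x-y|$. Edges of $T(P)$ in $Q_1$ with $r>0.1$ are declared exceptional. By the empty ball property, their expected number is negligible.

If $r\le0.1$, some path of $G_r(X)$ from $x$ to $y$ leaves $Q_{i+3}$. Its part before the first exit and its part after the last return lie in different components of $G_r(P)$. Hence $G_r(P\cap H_i)$ has a spanning component, and $G_r(P\cap H_{i+2})$ has at least two. We declare exceptional every pair in $Q_1$ for which both events occur at $r=|x-y|$.

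Choose $\rho<r_c<\rho(1+\varepsilon)^{1/d}$. By Lemma 1, the first event is negligible if $rt^{1/d}\le\rho$, and the second is negligible otherwise. The shells are independent of $P\cap Q_1$, which has $O(t^2)$ pairs in expectation. The expected number of exceptional pairs is therefore bounded. ∎

### 2) The distant influence

Fix a smooth function $\alpha$ supported in $Q_1$, with $|\alpha|\le1$ and $\int\alpha=0$. Choose it so that $\alpha=1$ on some cube and the sets $\{\alpha>0\}$ and $\{\alpha<0\}$ are at positive distance.

Fix smooth functions $\psi_i$ with values in $[0,1]$, equal to $1$ on $H_i$ and supported in $\{i-\frac14\le|x|_\infty\le i+\frac54\}$. For $a\in[0,1]$ and $v\in\{0,1\}$, put

$$\Psi_{a,v}=a\psi_5+v\psi_7+\psi_{55}.$$

The shell $H_7$ exerts the influence, and $H_5$ screens it when $a>0$. The shell $H_{55}$ isolates the construction from its surroundings.

Given $\kappa\in(0,1]$, let $P_{a,0}\subset P_{a,1}$ be coupled Poisson processes on $Q_{60}$ with intensities $t(1+\kappa\Psi_{a,v})$. Define

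$$J_a(t)=\frac1t\,\mathbf E\sum_{xy\in T(P_{a,0})\setminus T(P_{a,1})}|\alpha(x)\alpha(y)| .$$

**Lemma 5.** *For $d\ge d_0$ and every $\kappa\in(0,1]$, these functions form a crossover family of order $6/d$.*

*Proof.* The edges counted form a forest in $Q_1$, so $J_a\le2^d$. As $a\to0$, the processes can be coupled to coincide with those for $a=0$ with probability tending to one. This proves (C1). Lemma 4 with $i=3$ and $\varepsilon=\kappa a$ proves (C2).

For (C3), put $L=t^{1/d}$, and couple $P_{0,0}$ to agree with $L^{-1}\Pi$ on $Q_{50}$. Choose a cube $Q'$ and $\varepsilon\le0.1$ such that $\alpha=1$ within distance $\varepsilon$ of $Q'$. Consider the bridges $(x,y)$ of $L^{-1}\Pi$ with $x\in Q'$ and size in $[20,40]$. Their expected number is $t|Q'|\,\mu([20L,40L])$. By the empty ball property, those with $r=|x-y|>\varepsilon$ contribute negligibly.

For each remaining bridge, the component of smaller diameter lies in $Q_{41}$. It is therefore also a component of $G_r(P_{0,0})$, and so $xy\in T(P_{0,0})$. Both components have diameter at least $20$. They thus contain paths from $x$ and from $y$, within $Q_{10}$, that cross $H_3$ and $H_7$.

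Choose $\rho<r_c<\rho(1+\kappa)^{1/d}$. If $rL\le\rho$, a crossing of $H_3$ is negligible by Lemma 1(a). If $rL>\rho$ and $xy$ remains in $T(P_{0,1})$, then $G_r(P_{0,1}\cap H_7)$ has two spanning components. This is negligible by Lemma 1(b). Summing over pairs in $Q_1$, as in Lemma 4, shows that all but a bounded expected number of our bridges are deleted. Therefore

$$J_0(t)\ge\tfrac12|Q'|\,\mu\big([20t^{1/d},40t^{1/d}]\big)-C/t .$$

For $6/d<z<1$, Fubini's theorem and Lemma 2 give

$$\int_1^\infty J_0(t)\,t^{z-1}dt\ \ge\ c\int_{m\ge40}m^{zd}\,\mu(dm)-C=\infty.\qquad∎$$

### 3) Extracting the influence from six biases

Let $(f_0,f_1)$ be a smooth positive pair whose pooled density equals a constant $h_0$ on $Q_{60\delta}$, where $\delta\le1/200$. Fix a smooth density $\omega$ supported in $Q\setminus Q_{0.3}$, and put

$$g_{a,v}(x)=\Psi_{a,v}(x/\delta)-\Big(\delta^d\!\int\Psi_{a,v}\Big)\,\omega(x).$$

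For $\sigma\in\{-1,0,1\}$ define

$$f_0^{\sigma,v}=f_0+h_0\kappa\Big(g_{a,v}-\frac\sigma p\,\alpha(\cdot/\delta)\Big),\qquad f_1^{\sigma,v}=f_1+h_0\kappa\Big(g_{a,v}+\frac\sigma q\,\alpha(\cdot/\delta)\Big). \tag{6}$$

For small $\kappa$ these are positive densities. As $\kappa\to0$, they converge to $(f_0,f_1)$ in $C^\infty$, uniformly in $a$. Let $b_{\sigma,v}$ be their biases (2), and put $\lambda=h_0\delta^d$. We claim that

$$\sum_{v=0}^1(-1)^v\big(2b_{0,v}-b_{1,v}-b_{-1,v}\big)(t)=4\kappa^2\lambda\,J_a(\lambda t)+O(1/t), \tag{7}$$

uniformly in $a$, $\delta$ and $t>0$.

The pooled density does not depend on $\sigma$, while $\eta$ is shifted by $\sigma\kappa\alpha(\cdot/\delta)$. The combination in parentheses therefore turns the summand of (2) into $4\kappa^2\alpha(x/\delta)\alpha(y/\delta)$. The corresponding combination of the values of $U$ does not depend on $v$, so it cancels.

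After dilation by $1/\delta$, the pooled process on $Q_{60}$ is $P_{a,v}$ with intensity parameter $\lambda t$. By Lemma 4 with $i=53$, we may delete all points outside $Q_{60}$ at a cost of $O(1)$ in the expected edge sum.

By (T1), the difference between $v=0$ and $v=1$ is then the expected sum of $\alpha(x)\alpha(y)$ over $T(P_{a,0})\setminus T(P_{a,1})$. A negative term requires an edge from $\{\alpha>0\}$ to $\{\alpha<0\}$. By the empty ball property, the expected number of such edges is $O(1)$. This proves (7).

### 4) Proof of part (a)

Let $\mathcal X$ be the set of smooth positive pairs for which all derivatives of $h$ of positive order vanish at $0$. With the $C^\infty$ topology, it is an open subset of a closed affine subspace of a Fréchet space. It is therefore a Baire space, and it contains the uniform pair.

Pairs with $h$ constant near $0$ are dense in $\mathcal X$. To see this, take a smooth compactly supported $\zeta$ equal to $1$ near $0$, and put $u_\delta=(h-h(0))\,\zeta(\cdot/\delta)$. By Taylor's theorem, $u_\delta\to0$ in $C^\infty$ as $\delta\to0$. Now replace each $f_i$ by $f_i-u_\delta+(\int u_\delta)\,\omega$.

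For an integer $K\ge2$, put $\gamma_K=6/d+1/K$. Let $\mathcal E_K$ consist of the pairs in $\mathcal X$ for which some $K$-bounded ensemble with at most $K$ members satisfies

$$|Wb(t)|\le Kt^{-\gamma_K}\qquad\text{for all }t>0 .$$

These ensembles form a compact set and $b$ is continuous, so $\mathcal E_K$ is closed. By (3), and since $6/d<\frac12$, every pair in $\mathcal X$ that violates the conclusion of (a) lies in some $\mathcal E_K$. By Baire's theorem, it suffices to show that each $\mathcal E_K$ has empty interior.

Otherwise, choose an interior point with $h$ constant on some $Q_{60\delta}$. Fix $\kappa$ so small that all the pairs (6), for all $a\in[0,1]$, lie in $\mathcal E_K$. For a given $a$, each of the six pairs has its own ensemble. Let $W_a$ be their composition, which is $K^6$-bounded.

Since the operators commute, $|W_ab_{\sigma,v}(t)|\le Ct^{-\gamma_K}$ for all six pairs. Applying $W_a$ to (7) gives

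$$|W_aJ_a(t)|\le C't^{-\gamma_K}\qquad(t\ge1),$$

with $C'$ independent of $a$. Then $W_a$ satisfies (4) for every $n$, with exponent $\gamma_K$ and constant $\max(K^6,C')$. This contradicts Lemmas 3 and 5.

### 5) Proof of part (b)

We may assume $\gamma\le\frac12$. Start from the uniform pair. Fix $\kappa$ so small that the densities (6) take values in $[\frac12,2]$ for all $a$ and all $\delta\le1/200$. Their $C^K$ norms are $O(\delta^{-K})$.

Suppose the asserted property fails at some $n$. Then one $K$-bounded ensemble $W$ has $|B_n(W)|\le C\delta^{-K^2}n^{-\gamma}$ for all these pairs. By (3) and (7),

$$\delta^d\,|WJ_a(\delta^dn)|\le C\delta^{-K^2}n^{-\gamma}\qquad\text{for all }a\text{ and all }\delta\le1/200 .$$

Putting $t=\delta^dn$, we see that $W$ satisfies (4) for every $a$, with a constant $K'$ that does not depend on $n$. Thus $n$ is not one of the integers $n_a$ that Lemma 3 provides for $K'$. Since $n_a\to\infty$, the property holds for infinitely many $n$. ∎

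## Appendix D: Proof of Theorem 3

Let $\operatorname{Len}(X)$ be the length of $T(X)$, and let $k_r(X)$ be the number of components of $G_r(X)$. Then

$$\operatorname{Len}(X)=\int_0^\infty(k_r(X)-1)_+\,dr .$$

For a smooth positive function $g$ on $Q$ and a Poisson process $P$ of intensity $tg$, put

$$b(t;g)=t^{1/d-1}\,\mathbf E\operatorname{Len}(P)-V(g).$$

For constants $Z>0$ we have $b(t;Zg)=Z^{1-1/d}\,b(Zt;g)$.

By (T2) and (T3), $|\operatorname{Len}(X\cup Y)-\operatorname{Len}(X)|\le C|Y|^{1-1/d}$. Hence $b$ is bounded in $t$ and jointly continuous, and the analogue of (3) holds with error $O(n^{-(1-1/d)/2})$. The exponent $(1-1/d)/2$ exceeds $8/d$ because $d\ge18$.

We use the Baire argument of Appendix C for single densities that are flat to infinite order at $0$, now with $\gamma_K=8/d+1/K$. Suppose $\mathcal E_K$ has an interior point $f$ equal to $h_0$ on $Q_{60\delta}$. For small $\kappa$, the four functions

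$$g_{u,v}=f+h_0\kappa\,(a\psi_5+u\psi_1+v\psi_7)(\cdot/\delta),\qquad u,v\in\{0,1\},$$

belong to $\mathcal E_K$ after normalization, for every $a\in[0,1]$. By the scaling identity, the composition $W_a$ of their four ensembles satisfies

$$\Big|W_a\sum_{u,v}(-1)^{u+v}\,b(t;g_{u,v})\Big|\le Ct^{-\gamma_K},$$

uniformly in $a$. By Lemma 3, it remains to show that this alternating sum is $J_a(t)+O(1/t)$, uniformly in $a$, for a crossover family of order $8/d$.

The terms $V(g_{u,v})$ cancel, since $\psi_1$ and $\psi_7$ have disjoint supports. Let $P$ have intensity $tg_{0,0}$, and let $P'$ and $P''$ be the independent processes added by $u=1$ and by $v=1$. Set

$$R_r=k_r(P\cup P'\cup P'')-k_r(P\cup P')-k_r(P\cup P'')+k_r(P),$$

$$J_a(t)=t^{1/d-1}\int_0^{\delta/10}\mathbf ER_r\,dr .$$

Except with probability $Ce^{-ct}$, the process $P$ occupies all cells of a fine fixed grid. All four graphs are then nonempty, and they are connected for $r\ge\delta/10$. Their component counts at these radii are always bounded by a constant. So the alternating sum is $J_a(t)+O(1/t)$.

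**Positivity.** For $r\le\delta/10$ no edge joins $P'$ to $P''$. Partition $P\cup P'\cup P''$ in three ways: by the components of $G_r(P)$, of $G_r(P\cup P')$ and of $G_r(P\cup P'')$. Points not involved are treated as singletons.

Form a bipartite multigraph whose vertices are the blocks of the second and third partitions. Each block of the first partition gives one edge, joining the two blocks that contain it. This multigraph has $k_r(P\cup P'\cup P'')$ components. Counting its edges and vertices shows that $R_r$ is its cycle rank.

Singletons from $P'\cup P''$ give pendant edges. Hence $0\le R_r\le(k_r(P)-1)_+$. Together with (T3) and coupling, this proves (C1).

**Screening.** If $R_r>0$, a cycle contains at least two components of $G_r(P)$, each adjacent to both $P'$ and $P''$. Both cross $\delta H_3$ and $\delta H_5$. For fixed $a>0$, Lemma 1 makes this event negligible uniformly in $r$, as in Lemma 4. Since $R_r\le|P|$, the Cauchy–Schwarz inequality gives (C2).

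**Divergence.** Let $a=0$, put $L=\delta(h_0t)^{1/d}$, and choose $\rho<r_c<\rho(1+\kappa)^{1/d}$ with $\rho$ close to $r_c$. Consider radii for which $r'=r(h_0t)^{1/d}$ lies in $(\rho,r_c)$.

Let $N_r$ count the components of $G_r(P)$ that meet $Q_\delta$ and have diameter in $[20\delta,40\delta]$. These components are determined inside the region of constant intensity, so

$$\mathbf EN_r\ge(2L)^d\,\nu_{r'}([20L,40L]).$$

All of them cross $\delta H_1$ and $\delta H_7$. By Lemma 1(b), outside a negligible event they are all joined by $P'$, and also all joined by $P''$. They then give $N_r$ parallel edges of the multigraph, so $R_r\ge N_r-1$. It follows that

$$J_0(t)\ge c\int_\rho^{r_c}\nu_{r'}([20L,40L])\,dr'-C/t .$$

For $8/d<z<1$, Fubini's theorem, Lemma 2 and (P3) give

$$\int_1^\infty J_0(t)\,t^{z-1}dt\ \ge\ c\int_\rho^{r_c}\chi(r')^{zd/2-3}\,dr'-C=\infty ,$$

because $zd/2-3>1$. This is (C3). ∎
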